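# Exponentially many minima and bounded barriers in the free energy landscape of a dense hard-sphere system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy landscape of the discretized Ramakrishnan–Yussouff functional for three-dimensional hard spheres is studied analytically for arbitrarily large samples. With the Percus–Yevick direct correlation function, at density $n^*=0.94$ and on a mesh of about a quarter of a sphere diameter, we prove that the number of aperiodic local minima grows at least exponentially with the volume. For these parameters this answers a question of Dasgupta and Valls. Exponentially many minima lie in every window of a fixed width within an extensive band of free energies. The barriers between them are bounded above and below by positive constants independent of the volume. The upper bound comes from an inequality that holds for every mesh and density. It implies that barriers per particle vanish in large samples and cannot diverge at random close packing. Together, the results exclude a "putting green" topography at large volume. The minima are faulted close packings, stabilized by the pinning of partial dislocations.

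## I. Introduction

The slow relaxation of a supercooled liquid is often pictured as motion in a free energy landscape. The free energy is regarded as a functional of the time-averaged density. Besides the uniform liquid and the crystal, it is supposed to have many inhomogeneous, aperiodic minima, and relaxation consists of activated passages between them. Theories modeled on mean-field spin glasses [1] assume that the number of such minima is exponential in the volume. Its logarithm is the configurational entropy.

For hard spheres this picture has mostly been examined with the Ramakrishnan–Yussouff (RY) functional [2]. Aperiodic minima have been found with Gaussian trial densities [3] and by free minimization on a mesh [4,5]. Dasgupta and Valls [6,7] mapped the landscape on meshes of $12^3$ and $15^3$ points, with spacings $\sigma/4$ and $\sigma/4.6$, for $0.94\le n^*\le1.06$. Here $\sigma$ is the sphere diameter and $n^*=\rho_0\sigma^3$. They located about 25 glassy minima on the smaller mesh. Escape from the minima they tested set in at nearly one common free energy, which suggested holes in a putting green. Their effective barrier per particle fitted a Vogel–Fulcher law diverging near $n^*=1.23$.

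They left open whether the number of minima is exponential in the volume. Later calculations reached several hundred particles [5], but addressed the structure of individual minima. Biroli and Bouchaud [8] stress how difficult it is to obtain a configurational entropy from this functional. The usual argument for exponential multiplicity assumes that distant regions can be rearranged independently [9]. To our knowledge this has not been proved for the RY functional. Restacking whole crystal layers is not enough, since the logarithm of the number of stackings grows only with the linear size.

In this paper we establish two results.

1. For every mesh and density, the barrier between any two minima in a box of side $L$ is at most of order $\min(L^2,\varepsilon^{-2})$. Here $\varepsilon$ is the excess free energy per site of the higher minimum (Theorem 1).
2. At $n^*=0.94$, with a mesh spacing between the two used in Ref. [6], there are exponentially many aperiodic minima at every level of an extensive band. The barriers between them neither vanish nor grow with $L$ (Theorem 2).

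The first result is a rigorous, all-pairs form of the familiar nucleation argument [10,11]. The second is the main one. It uses the pinning of fronts in discrete media and the trapping regions associated with it [12]. Pinning is known to produce many stable states in weakly coupled bistable lattices [12,13], and its relation to localized patches has been studied numerically [14]. The RY functional has no small coupling and no on-site bistability, so both bistability and pinning must be derived from the hard-sphere kernel.

Section II defines the model and the trapping regions. Section III contains the theorems and their proofs. Section IV relates them to other work and states their limitations. No simulation is used. All numerical inequalities are evaluations of explicit formulas.

## II. Model and Methods

### A. The free energy

Take a periodic cubic mesh with $L^3$ sites and spacing $h$. Let $\rho_i\ge0$ be the mean number of particles at site $i$, and put $\bar\rho=\rho_0h^3$. In units of $k_BT$, and measured from the uniform liquid, the RY free energy is

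$$F=\sum_i\Big[\rho_i\ln\frac{\rho_i}{\bar\rho}-\rho_i+\bar\rho\Big]+\frac12\sum_{i,j}J_{ij}(\rho_i-\bar\rho)(\rho_j-\bar\rho).\tag{1}$$

Here $J=-C$, and $C$ is the Percus–Yevick direct correlation function [15], which we evaluate at the mesh separations. With $\eta=\pi n^*/6$,

$$J(r)=\frac{(1+2\eta)^2\left[1+\tfrac12\eta(r/\sigma)^3\right]-6\eta(1+\eta/2)^2\,r/\sigma}{(1-\eta)^4}\quad(r<\sigma),\tag{2}$$

and $J(r)=0$ for $r\ge\sigma$. This kernel is nonnegative. The gradient of $F$ is

$$\partial_iF=\ln\rho_i+(J\rho)_i-\mu,\qquad \mu=\ln\bar\rho+\bar\rho\sum_jJ_{ij}.\tag{3}$$

We call $(J\rho)_i$ the field at $i$. As in Ref. [6], the total mass is free in the minimization.

Write $J_0=J(0)$, and fix a number $m$ with $\ln m+J_0m>\mu$. Every stationary point has $0<\rho_i<m$. The barrier between two minima is

$$\Delta(\rho,\rho')=\inf_{\rm paths}\ \max_{\rm path}F-\max\{F(\rho),F(\rho')\},\tag{4}$$

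where the infimum is over continuous paths from $\rho$ to $\rho'$.

### B. The trapping method

We prescribe an interval for each $\rho_i$ and minimize $F$ over the product $K$ of these intervals. A minimizer never has $\rho_i=0$, because the derivative there is $-\infty$. It can touch an upper bound only if $\partial_iF\le0$, and a positive lower bound only if $\partial_iF\ge0$. If these possibilities are excluded, it lies inside $K$ and is a true local minimum of $F$.

Our intervals are narrow except inside certain large triangles. The edges of the triangles are pinned walls. The density inside them does not have to be computed.

### C. Reference state and system parameters

For the construction we set $n^*=0.94$ and $h=\sigma/\sqrt{18}\simeq\sigma/4.24$, and take $L$ to be a multiple of 72. Let $J_s$ be the kernel at squared mesh distance $s$. It vanishes for $s\ge18$. Equations (2) and (3) give

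$$J_0=59.212577,\quad J_6=22.207337,\quad J_{12}=10.845180,$$
$$\textstyle\sum_jJ_{ij}=4649.6964,\qquad\mu=52.835196 .$$

The other values are

$$J_1,\dots,J_5=43.151,\ 36.768,\ 32.054,\ 28.235,\ 25.005,$$
$$J_8,\dots,J_{11}=17.562,\ 15.608,\ 13.853,\ 12.271,$$
$$J_{13},J_{14},J_{16},J_{17}=9.558,\ 8.398,\ 6.416,\ 5.578 .$$

We also set $m=0.8942$, $l=0.8925$ and $q=0.00133$.

**Geometry.** Put $t=x_1+x_2+x_3$, $u=(2,2,2)$, $v=(1,1,-2)$, and $\Lambda=\{x\in3\mathbb Z^3:t=0\}$. The plane $t=6k$ contains the three close-packing positions

$$A:\ ku+\Lambda,\qquad B:\ ku+v+\Lambda,\qquad C:\ ku-v+\Lambda .$$

We classify the mesh sites as follows.

- For even $k$, the $B$ and $C$ positions are called *B sites* and *C sites*. They form a honeycomb. The plane is *active* if $k\equiv0\pmod 4$ and *passive* otherwise.
- For odd $k$, the $A$ positions are called *A sites* and the $C$ positions *side sites*.
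- These four kinds are the *principal* sites. All other sites are *interstitial*.

There are only three couplings between distinct principal sites. A honeycomb site couples to its three neighbors by $J_6$. An A site couples to three side sites, and conversely, by $J_6$. A side site couples to the C sites directly above and below it by $J_{12}$.

The reference packing occupies the A sites, the passive B sites and the active C sites. It is the close packing $ABAC\ldots$, with one sphere per 54 mesh sites and period 72 along each axis.

**Triangles.** Choose integers $R$ and $D\gg R$, with $D$ a multiple of 72. The *centers* are the $M$ points of $D\mathbb Z^3$ in $[0,L/4]^3$. They lie in active planes, and $M\ge(L/4D)^3$. (The restriction to part of the box serves only to shorten the proof of aperiodicity.)

For a honeycomb site $x$ in the plane of a center, with coordinates measured from that center, define

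$$n_a(x)=-\lfloor x_a/3\rfloor-R\quad(a=1,2,3),\qquad n(x)=\max_an_a(x).\tag{5}$$

The sites with $n<5$ fill a triangle. For a set $S$ of centers, we use (5) in the triangles of $S$ and put $n=5$ at all other active sites.

The neighbors of a B site are obtained by adding the permutations of $v$. Hence, in each direction $a$, a B site in row $n_a=n$ has its neighbors in rows $n,n,n+1$. A C site in row $n$ has its neighbors in rows $n,n,n-1$.

**Trapping regions.** The region $K_S$ is defined by the following bounds.

- A sites and passive B sites: $l\le\rho\le m$.
- Passive C sites: $0\le\rho\le q$.
- Active B sites: $0\le\rho\le b_n$. Active C sites: $c_n\le\rho\le m$. The values are in Table I.
- Side sites: $0\le\rho\le qe^{-J_{12}c_n}$, where $n$ belongs to the adjacent active C site.
- Interstitial sites: $0\le\rho\le e^{\mu-T}$, with $T$ from Table II.

Since $b_n$ is nonincreasing, $c_n$ is nondecreasing and the triangles are disjoint, we have $K_S\cap K_{S'}=K_{S\cap S'}$.

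Table I also gives lower bounds on the two quantities

$$P_n=\ln b_n+J_0b_n+J_6(2c_n+c_{n+1})-\mu,\tag{6}$$
$$Q_n=\mu-\ln c_n-J_0c_n-J_6(2b_n+b_{n-1})-2J_{12}\,q\,e^{-J_{12}c_n}.\tag{7}$$

**Table I.** The pinned wall.

| $n$ | $b_n$ | $c_n$ | $10^4P_n>$ | $10^4Q_n>$ |
|---|---|---|---|---|
| $\le-3$ | $m$ | 0 | 8 | – |
| $-2$ | 0.88960 | 0.00130 | 11 | 60 |
| $-1$ | 0.83470 | 0.00991 | 4 | 81 |
| 0 | 0.62679 | 0.14191 | 4 | 35 |
| 1 | 0.30084 | 0.44517 | 4 | 35 |
| 2 | 0.05821 | 0.74080 | 1 | 42 |
| 3 | 0.00300 | 0.87043 | 9 | 76 |
| 4 | $q$ | 0.89195 | 566 | 91 |
| $\ge5$ | $q$ | $l$ | 811 | 130 |

An interstitial site outside the A planes reduces to one of the first 17 rows of Table II under translations by $2u$ and $\Lambda$, permutations of coordinates, and inversion. The last two rows describe the A planes. The final row is the $B$ position there.

**Table II.** Interstitial sites $y$. Columns 2 and 3 list squared distances below 18, with exponents denoting multiplicity. Parentheses refer to a second honeycomb plane. Column 4 is explained in the proof of Lemma 1. The weight $g$ bounds the sum of $J_{iy}$ over all $y$ in the class, for any honeycomb site $i$.

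| $y$ | to A sites | to honeycomb | combination | $T$ | $g$ |
|---|---|---|---|---|---|
| (0,0,0) | $12^2$ | $6^6$ | $22.2U$ | 72.0 | 67 |
| (1,−1,0) | $14^2$ | $2^2,8^2,14^4$ | $23.3H_2+5U$ | 68.1 | 427 |
| (1,0,0) | $9,17$ | $3,5^2,9^2,11,17$ | $1.125W$ | 68.4 | 394 |
| (0,−1,2) | $13^2$ | $1,3,9^2,13^2$ | $36.3H_1+18.9H_3$ | 66.0 | 377 |
| (2,1,−2) | $11,17^2$ | $1,5^2,11,13^2,17$ | $32H_1+15H'_5+6H'_{17}$ | 69.5 | 391 |
| (1,1,0) | $6$ | $4,6^2,10^2,12$ | $W$ | 63.8 | 334 |
| (0,0,2) | $8,14^2$ | $2,6^2,12,14^2$ | $26H_2+14H'_6$ | 69.5 | 327 |
| (2,2,−2) | $10^2,16$ | $2,4,10^2,14^2$ | $30H_2+17H_4$ | 72.1 | 329 |
| (1,1,1) | $3$ | $9^6$ | $15.6U$ | 65.6 | 94 |
| (0,0,3), (2,2,−1) | $9^3$ | $3,9^3$ | $32H_3$ | 70.1 | 158 |
| (2,0,1) | $5,11,17^2$ | $5^2,11^2,17^4$ | $15H_5$ | 69.8 | 582 |
| (2,1,1) | $2,14^2$ | $8,10^2,14^2,16$ | $0.5W$ | 69.8 | 206 |
| (1,0,3) | $6^2,12$ | $6,8,14^2$ | $22H_6$ | 68.8 | 170 |
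| (3,2,−1) | $4,10^2$ | $6,10^2,16$ | $17.8H_6+5H'_6$ | 68.5 | 169 |
| (2,2,1) | $1,13^2$ | $11,13^2,17^2$ | $7.6H'_{11}+7.7H'_{13}$ | 68.5 | 128 |
| (1,1,3) | $3,9^2$ | $9,13^2,(17)$ | $17.7H'_9$ | 66.4 | 121 |
| (3,3,−1) | $5^2,11,17$ | $9,11,17^2,(17)$ | $15H_9$ | 73.8 | 134 |
| (3,1,2) | $2,8,14^2$ | $14^2,(14^2)$ | one passive B site | 70.9 | 101 |
| (3,3,0) | $6^3$ | $12,(12)$ | one passive B site | 69.1 | 22 |

## III. Results

### A. Transitions between minima

The first theorem does not use the special parameters of Sec. II C. It holds for any symmetric, nonnegative, translation-invariant kernel of finite range. It therefore covers cell-averaged discretizations of (2) as well. Let $F_{\min}$ be the global minimum of $F$, and put

$$\Gamma=m^2\sum_rJ(r)\,(1+|r|_1),$$

where $r$ runs over mesh vectors.

**Theorem 1.** *Let $\rho,\rho'$ be local minima with $F(\rho')\le F(\rho)=F_{\min}+\varepsilon L^3$. Then*

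$$\Delta(\rho,\rho')\le\Gamma\min\{L^2,\ (1+6\Gamma/\varepsilon)^2\}.\tag{8}$$

*Proof.* Fix a global minimizer $\rho^0$. Up to a constant, $F=\sum_ie_i$, where

$$e_i(\rho)=\rho_i(\ln\rho_i-1-\mu)+\tfrac12\rho_i(J\rho)_i .$$

Consider any configuration $\rho$ with $0\le\rho_i\le m$ and $F(\rho)=F_{\min}+zL^3$. The differences $d_i=e_i(\rho^0)-e_i(\rho)$ have mean $-z$. Replacing $\rho$ by $\rho^0$ in a rectangular block $G$ changes $F$ by

$$\sum_{i\in G}d_i+\sum_{i\in G,\,j\notin G}J_{ij}\Big(\rho_i^0\rho_j-\tfrac12\rho_i\rho_j-\tfrac12\rho^0_i\rho^0_j\Big).$$

If the sides of $G$ are at most $\ell\le L$, the second sum is at most $m^2\ell^2\sum_rJ(r)|r|_1$.

By averaging, some $\ell\times\ell\times L$ column has $\sum_i(d_i+z)\le0$. Cut it into slices of unit thickness, and start just after the slice at which the partial sums of $d_i+z$ are largest. All subsequent cyclic partial sums are then nonpositive. This is the cycle lemma [16]. Thus the first $k$ slices have $\sum d_i\le-z\ell^2k$ for every $k\le L$.

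Replace the first $\ell$ slices one after another, interpolating linearly in each. The entropy term is convex. During one interpolation, $F$ therefore exceeds the larger endpoint value by at most $m^2\ell^2\sum_rJ(r)/8$. We obtain a path with

$$\max F\le F(\rho)+\Gamma\ell^2,\qquad F_{\rm end}\le F(\rho)-z\ell^3+\Gamma\ell^2.\tag{9}$$

For $\ell=L$ the path ends at $\rho^0$. Joining both minima to $\rho^0$ gives $\Delta\le\Gamma L^2$. This also proves (8) when $\varepsilon\le z_L\equiv2\Gamma/L$.

Now let $\varepsilon>z_L$. Starting from either minimum, apply (9) with $\ell=\lceil2\Gamma/z\rceil$ for as long as the current value of $z$ exceeds $z_L$. Each step lowers $F$ by at least $\Gamma$. During a step,

$$F-F_{\min}\le\phi(z)\equiv zL^3+\Gamma(1+2\Gamma/z)^2 .$$

Once $z\le z_L$, finish with $\ell=L$. In this last step $F-F_{\min}\le\phi(z_L)$.

Since $\phi$ is convex, the whole path has $F-F_{\min}\le\max\{\phi(\varepsilon),\phi(z_L)\}$. Finally,

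$$\phi(z_L)\le6\Gamma L^2\le\varepsilon L^3+32\Gamma^3/\varepsilon^2,$$

as one sees by maximizing $6\Gamma L^2-\varepsilon L^3$ over $L$. This gives (8). ∎

### B. Number and properties of the aperiodic minima

**Theorem 2.** *Let $n^*=0.94$ and $h=\sigma/\sqrt{18}$. There are positive constants $\kappa,w,\Delta_-,\Delta_+$ such that the following holds for every sufficiently large multiple $L$ of 72.*

*There are a family of local minima of $F$, and an interval $I$ of length at least $\kappa L^3$ lying below $-0.09L^3$, for which:*

*(a) For every $E\in I$, at least $e^{\kappa L^3}$ members have $E-w\le F\le E$.*

*(b) No member is invariant under a nonzero translation of the periodic mesh.*

*(c) Any two distinct members satisfy $\Delta_-\le\Delta(\rho,\rho')\le\Delta_+$.*

*The same is true for all $n^*$ sufficiently close to $0.94$ and all $h\ge\sigma/\sqrt{18}$ sufficiently close to that value.*

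The mesh has only $48L^3$ symmetries, so the count remains exponential when symmetric images are identified.

Let $\rho^S$ be a minimizer of $F$ over $K_S$, and put $F_S=F(\rho^S)$. We first show that $\rho^S$ is a local minimum. We then show that different sets $S$ give different minima.

**Lemma 1.** *Every minimizer of $F$ over $K_S$ lies in the interior of $K_S$.*

*Proof.* We begin by bounding the fields that interstitial sites can produce in $K_S$. At a honeycomb site $i$, let $\xi_i$ be the field from the class $(1,1,0)$, and $\xi_i'$ the field from all other classes. Summing $g\,e^{\mu-T}$ in Table II gives

$$\xi_i\le334\,e^{\mu-63.8}<0.0058,\qquad \xi'_i<0.0015.\tag{10}$$

At an A site, the four classes with $T<68$ have weights at most 115, 134, 65 and 380, in the order of the table. All other classes have density below $2.4\times10^{-7}$. The interstitial field at an A site is therefore below $0.005$.

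*Step 1: upper bounds at principal sites.* If $\rho_i=m$, then $\partial_iF\ge\ln m+J_0m-\mu>0$. At the upper bound of a passive C site or a side site,

$$\partial_iF\ge\ln q+3J_6l-\mu>0.002 .$$

At an active B site, choose a direction $a$ that attains the maximum in (5). Its neighbors have densities at least $c_n,c_n,c_{n+1}$, so $\partial_iF\ge P_n>0$ at the upper bound. None of these bounds is touched. In particular, all active B sites are stationary.

*Step 2: lower bounds.* If an A site or a passive B site has $\rho_i=l$, then

$$\partial_iF\le\ln l+J_0l+3J_6q+0.0073-\mu<-0.005 .$$

Suppose that an active C site has $\rho_i=c_n>0$, and again choose a direction attaining $n$. By (7),

$$\partial_iF\le-Q_n+\xi_i+\xi_i' .$$

For $n\ge3$ this is negative, by (10) and Table I.

For $n\le2$ we use the fact that the interstitial sites also deplete the three neighbors $j$ of $i$. Let $b$ be the value $b_n$ or $b_{n-1}$ belonging to the row of $j$ in the chosen direction. Stationarity at $j$ and the positivity of (6) give

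$$\ln\rho_j+J_0\rho_j\le\ln b+J_0b-\xi_j .$$

On $[b-10^{-4},b]$ the slope of $\ln\rho+J_0\rho$ is at most $pJ_6$, where $p=2.85$ for $n\le1$ and $p=3.5$ for $n=2$. Since $\xi_j/(pJ_6)<10^{-4}$, it follows that $J_6\rho_j\le J_6b-\xi_j/p$. Therefore

$$\partial_iF\le-Q_n+\xi_i'+\xi_i-\frac1p\sum_{j\sim i}\xi_j .\tag{11}$$

A site $y$ of class $(1,1,0)$ interacts with a single hexagon of the honeycomb, with cyclic weights

$$(w_0,\dots,w_5)=(J_4,J_6,J_{10},J_{12},J_{10},J_6).\tag{12}$$

Each hexagon has six such sites, one for each rotation of these weights. If the hexagon contains $i$, the contribution of $y$ to the last two terms of (11) has the form $\rho_y[w_k-(w_{k-1}+w_{k+1})/p]$. Other hexagons contribute nonpositively.

All the brackets are positive, so we may replace $\rho_y$ by its upper bound. The last two terms of (11) then total at most $0.0058(1-2/p)$. Thus $\partial_iF\le-Q_n+0.0033$ for $n\le1$, and $\partial_iF\le-Q_2+0.0040$ for $n=2$. Both are negative. Every principal site is therefore stationary.

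*Step 3: consequences of stationarity.* It remains to show that the interstitial sites stay almost empty, whatever the density does inside the triangles. Let $i$ be any honeycomb site, and let $Y_i$ be the total density on its three neighbors. The field at $i$ from outside the honeycomb lies between $0$ and $2J_{12}q+0.0073<0.037$. Hence

$$\mu-0.037\le\ln\rho_i+J_0\rho_i+J_6Y_i\le\mu.\tag{13}$$

In the left inequality, use $\ln\rho\le k\rho-1-\ln k$ with $k=J_6/0.36-J_0$. This gives

$$H:\qquad\rho_i+0.36\,Y_i\ge0.8867 .$$

The right inequality bounds $\rho_i$ by a convex function of $Y_i$. That function is below $m$ at $Y_i=0$ and below $q$ at $Y_i=3m$. Bounding it by its chord gives

$$\rho_i+Y_i/3\le0.8956 .\tag{14}$$

In particular, each neighbor of $i$ has density at most $0.8956-\rho_i/3$. Eliminating one neighbor from $H$ leaves, for the other two neighbors $j,j'$,

$$H':\qquad0.88\,\rho_i+0.36(\rho_j+\rho_{j'})\ge0.5642 .$$

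We also need a bound for a whole hexagon. Call its densities $f_k$, with $k$ taken modulo 6. Let $o_k$ be the density at the outer neighbor of vertex $k$. Let $x_k^\pm$ be the densities at the other two neighbors of that site, labeled so that $x_k^+$ and $x_{k+1}^-$ are adjacent. Add the following inequalities:

- $\alpha_k$ times $H$ at $f_k$;
- $-3\gamma_k$ times (14) at $o_k$;
- $\delta_k^\pm$ times $H'$ at $x_k^\pm$, retaining the neighbors $o_k$ and $x_{k\pm1}^\mp$.

The multipliers are

| $k$ | $\alpha_k$ | $\gamma_k$ | $\delta_k^+$ | $\delta_k^-$ |
|---|---|---|---|---|
| 0 | 23.22 | 3.81 | 4.26 | 4.26 |
| 1 | 12.25 | 1.67 | 1.50 | 0.15 |
| 2 | 9.06 | 1.39 | 1.56 | 0.96 |
| 3 | 4.92 | 0.60 | 0.04 | 0.04 |

with $\alpha_{-k}=\alpha_k$, $\gamma_{-k}=\gamma_k$ and $\delta^\pm_{-k}=\delta_k^\mp$. The resulting coefficients of $f_k$, $o_k$ and $x_k^\pm$ satisfy, respectively,

$$\alpha_k+0.36(\alpha_{k-1}+\alpha_{k+1})-\gamma_k<w_k,$$
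$$0.36(\alpha_k+\delta_k^++\delta_k^-)-3\gamma_k\le0,$$
$$0.88\,\delta_k^\pm+0.36\,\delta_{k\pm1}^\mp-\gamma_k\le0 .$$

The right-hand side of the sum is

$$70.76(0.8867)-10.53(2.6868)+16.94(0.5642)>44 .$$

This proves the first inequality below. Averaging it over the six rotations proves the second:

$$W:\quad\sum_kw_kf_k\ge44,\qquad\qquad U:\quad\sum_kf_k\ge2.374 .$$

*Step 4: upper bounds at interstitial sites.* In Table II, $H_s$ denotes the sum of the inequalities $H$ centered at those sites of the nearest honeycomb that lie at squared distance $s$ from $y$. The symbol $H'_s$ is defined likewise, eliminating in each case the neighbor farthest from $y$. The inequalities $U$ and $W$ refer to the hexagon around the origin, with $w_0$ placed at the vertex nearest to $y$.

In each row, the listed combination gives every $\rho_i$ a coefficient smaller than $J_{yi}$, or zero. Its right-hand side is therefore a lower bound on the field of the honeycomb at $y$. The A sites add at least $l\sum J_s$, summed over column 2. The total exceeds $T$ in every row.

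For example, take $y=(0,-1,2)$. The coefficients at $s=1,3,9,13$ are $43.104$, $31.968$, $13.068$ and $6.804$, each below $J_s$. The total field is at least

$$55.2(0.8867)+2J_{13}l=66.007\ldots>66.0 .$$

In the last two rows, the A sites and one B site of the adjacent passive plane suffice.

At the upper bound we thus have $\partial_yF\ge(J\rho)_y-T>0$. This completes the proof. ∎

The mechanism behind the next lemma is simple. In the reference packing, each side site is blocked by an active C sphere. If that sphere moves to a B site, the side site can acquire a small density, which lowers $F$. The gain is proportional to the area moved, while the cost is proportional to the perimeter.

**Lemma 2.** *For sufficiently large $R$, there is a constant $w$, independent of $L$, such that for every $S$ and every center $j\notin S$,*

$$1\le F_S-F_{S\cup\{j\}}\le w .\tag{15}$$

*Proof.* The regions $K_S$ and $K_{S\cup\{j\}}$ differ at only $O(R^2)$ sites. Resetting these sites changes $F$ by a bounded amount, which gives the upper bound.

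For the lower bound, put the origin at $j$. Let $\Omega$ be the set of honeycomb sites of that plane with $|x_a|\le3(R-4)$ for all $a$. It is invariant under inversion and contains a number $N_\Omega\asymp R^2$ of unit cells. Starting from $\rho^S$, make three changes.

First, set to zero all interstitial and side densities within range of $\Omega$. Removing a part $\tilde\rho$ of a stationary configuration in this way raises $F$ by exactly $\sum_y\tilde\rho_y+\frac12\tilde\rho\cdot J\tilde\rho$. Apart from boundary terms, there are at most 135 such sites per cell. Six of them have density below $1.74\times10^{-5}$. The rest, including the side sites, have density below $2.9\times10^{-6}$. The field of all such sites is everywhere below $0.081$. The cost is thus at most $5.2\times10^{-4}N_\Omega+O(R)$.

Second, invert the densities in $\Omega$ through the origin, exchanging B and C sites. These sites now interact only with their own honeycomb, and inversion preserves the bonds inside $\Omega$. The cost is $O(R)$. All C sites of $\Omega$ now have density at most $q$.

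Third, give the density $\nu=10^{-3}$ to the two side sites adjacent to each C site of $\Omega$. These side sites do not interact with one another. The field at each, before the change, is at most $3J_6m+2J_{12}q+0.081<59.69$. Each therefore changes $F$ by at most

$$\nu\left(\ln\nu-1+\tfrac12J_0\nu+59.69-\mu\right)<-1.02\times10^{-3}.$$

The final configuration lies in $K_{S\cup\{j\}}$, because $n\le-4$ throughout $\Omega$. Its free energy is at most $F_S-1.5\times10^{-3}N_\Omega+O(R)$, uniformly in $S$ and $L$. This is below $F_S-1$ for large $R$. ∎

*Proof of Theorem 2.* Fix $R$ as in Lemma 2, and then fix $D$. By Lemma 1, each $\rho^S$ is a local minimum. Moreover,

$$\rho^S\notin K_{S'}\quad\text{unless }S\subseteq S'.\tag{16}$$

Indeed, $\rho^S$ would otherwise lie in $K_{S\cap S'}$, where (15) gives $F\ge F_S+1$. The $2^M$ minima are therefore distinct. The configuration with density $m$ on the reference packing and zero elsewhere lies in $K_\emptyset$. Evaluating (1) on it gives $F_\emptyset<-0.09L^3$.

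Take $I=[F_\emptyset-M/2,\ F_\emptyset-M/4]$. Our family consists of the $\rho^S$ with $F_S\in[E-w,E]$ for some $E\in I$.

(a) Fix $E\in I$. By (15), any $S$ with $F_S\in[E-w,E]$ satisfies $M/(4w)\le|S|\le M/2+w$.

Add the centers one at a time in a uniformly random order. The free energy falls by at least $M$ in total, in steps of at most $w$. It therefore visits the window with certainty. A given set $S$ is visited with probability $1/\binom M{|S|}$. For large $M$, the window must then contain at least

$$\binom{M}{\lceil M/(4w)\rceil}\ge2^{M/(4w)}$$

of the minima. Since $M\ge(L/4D)^3$, this proves (a).

(b) For large $L$, all the triangles lie in a cube of side $L/3$. Outside it, the sites with $\rho^S_i>1/2$ are exactly those of the reference packing. Suppose that a translation leaves $\rho^S$ invariant. Some period cell of the packing and its image both miss the cube. The translation therefore preserves the packing, and hence $K_\emptyset$.

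It must then preserve the set of sites at which $\rho^S$ violates the bounds of $K_\emptyset$. This set is nonempty by (16), and it lies in the cube. No orbit of a nonzero translation fits in a cube of side less than $L/2$. This proves (b).

(c) Every member satisfies $F_S-F_{\min}\ge M/2-w$. Its value of $\varepsilon$ is thus bounded below independently of $L$, and Theorem 1 gives $\Delta_+$.

For the lower bound, let $K_S^\lambda$ be obtained from $K_S$ by moving every nonzero bound inward by $\lambda$. Lemma 1 rests on finitely many numerical inequalities, independent of $S$ and $L$. Those that involve $J$, $\mu$ or the bounds are strict. Hence there are constants $\lambda_0,\zeta>0$ such that the lemma also holds for $F\pm\zeta\rho_i$ on $K^\lambda_S$, for every site $i$ and all $0\le\lambda\le\lambda_0$.

A minimizer of $F\pm\zeta\rho_i$ over $K_S$ must then lie in $K_S^{\lambda_0}$. Otherwise it would be a minimizer on the boundary of some $K^\lambda_S$.

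Suppose that $\rho\in K_S$ touches the upper bound at site $i$, and let $\hat\rho$ minimize $F-\zeta\rho_i$ over $K_S$. Then

$$F(\rho)\ge F(\hat\rho)+\zeta(\rho_i-\hat\rho_i)\ge F_S+\zeta\lambda_0 .$$

The opposite sign handles a positive lower bound. Every path that leaves $K_S$ therefore reaches $F_S+\zeta\lambda_0$.

If $S\ne S'$ and $F_{S'}\ge F_S$, then $S\not\subseteq S'$ by (15). By (16), any path from $\rho^{S'}$ to $\rho^S$ leaves $K_{S'}$. Thus (c) holds with $\Delta_-=\zeta\lambda_0$.

Finally, the strict inequalities survive small changes of $n^*$ and small increases of $h$. Such changes leave the set of interacting shells unaltered. ∎

### C. The putting green and the Vogel–Fulcher law

In a putting-green landscape, minima of different depths become connected to the rest of phase space at one common level. The minima of Theorem 2 behave differently. By Theorem 1, each is connected to *every* lower minimum within $\Delta_+$ of its own free energy. Their free energies span a range proportional to $L^3$, and so do the levels at which they become connected. The large system is a rough funnel.

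Dasgupta and Valls interpreted the long-time limit $\Delta f_0$ of their effective barrier as the lowest barrier divided by the particle number $N=\bar\rho L^3$. For every mesh and density, Theorem 1 gives

$$\Delta/N\le\Gamma/(\bar\rho L).$$

For the minima of Theorem 2, the exact order is $\Delta/N\asymp L^{-3}$. A nonzero barrier per particle is therefore a finite-size effect.

Their Monte Carlo moves conserve mass, but this does not prevent escape over a bounded barrier. At fixed $\varepsilon>0$, the first step in the proof of Theorem 1 alters a bounded cube and lowers $F$ by at least $\Gamma$. The mass can be held constant by multiplying all densities outside the cube by $1+O(L^{-3})$. Since the gradient vanishes away from the cube, this changes $F$ by only $O(L^{-3})$.

At fixed $h$, the constant $\Gamma$ is bounded on every closed range of densities within $0<n^*<6/\pi$. Hence no barrier of the functional diverges at $n^*\simeq1.23$. The Vogel–Fulcher fit of Ref. [6] describes a finite-time search over a limited range of densities, and its pole is not a divergence of saddle heights. This agrees with those authors' attribution of the observed growth to the difficulty of finding paths.

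## IV. Summary and Discussion

We have proved that the discretized RY functional of three-dimensional hard spheres has a positive configurational entropy, at a density and mesh spacing within the ranges explored in Ref. [6]. The entropy is positive at every level of an extensive band below the liquid. The minima counted are aperiodic, and they remain separated by nonzero barriers as the volume grows. We have also bounded the barrier between any two minima, for every mesh and density.

The landscape thus shares the exponential multiplicity of mean-field models [1], but not their extensive barriers. Kurchan and Levine [11] argued that a short-range system cannot have exponentially many states with diverging lifetimes. Theorem 2 exhibits exponentially many states with finite barriers in a standard liquid-state functional. Rigorous bounds on relaxation times in terms of static lengths are known for spin systems [17]. Theorem 1 concerns the landscape itself, and needs only the excess free energy of the minima.

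Several limitations should be kept in mind. Our minima are glassy in the sense of being inhomogeneous and aperiodic, but they retain close-packed layers. We have not counted the minima with liquid-like pair correlations seen in Refs. [5,6]. Theorem 2 is proved near one density and one commensurate spacing, with the kernel evaluated at mesh points. It does not cover the whole range $0.94\le n^*\le1.06$ or the continuum limit. The triangles are large, so the entropy obtained is small, as is $\Delta_-$. The constant $\Gamma$ is too large to constrain the barrier values measured at $L=12$ or $15$. The theorems determine how the landscape scales with volume, which samples of that size could not reveal.
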